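\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inn}{\operatorname{int}}

\begin{document}
\title{{\bf From amoeba to graph in action-angle coordinates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of a theorem of W.-D. Ruan on algebraic curves in toric surfaces. The problem is already visible in $\mathbb{CP}^2$. The Fubini-Study moment map sends $[y_0:y_1:y_2]$ to the point of an equilateral triangle with barycentric coordinates $|y_j|^2/|y|^2$, and it sends the line $y_0+y_1+y_2=0$ onto the inscribed disc. One would like to change this Lagrangian fibration so that the line goes onto a ``Y'' shaped graph. In the language of \cite{R}, the line is a string diagram and the graph is its Feynman diagram.

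Theorems 5.3, 5.4 and 5.5 of \cite{R} solve the general problem. \textsf{If a curve $C$ in a toric surface is near a large complex limit, the moment map can be deformed to a Lagrangian fibration that sends $C$ onto a graph. The fibration is smooth except at the points of $C$ that lie over the 3-valent vertices or on the toric boundary.} We prove this, with the same smoothness and for every large complex limit, in theorems \ref{main} and \ref{main2}. There are two statements because \cite{R} asks both that the fibration be unchanged on the toric boundary and that the ends of the graph be in standard position. An example in section 5 shows that these two requests can conflict by a small amount. Each of our statements meets one exactly and the other up to an arbitrarily small error.

The proof rests on the fact that the symplectic form $\langle dp\wedge d\theta\rangle$ is linear in the action variable $p$. \textsf{If we keep the angles of the points of a surface and assign new actions to them, then positivity of the symplectic form on the surface is a convex condition on the assignment.} So we project the amoeba onto the graph, check positivity at the end, and move along straight lines.

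In section 2 a one-line inequality localizes the curve, and we show that its necks need no preparation. In section 3 we construct the projection for a pair of pants. Section 4 extends to the ambient space any symplectic isotopy whose singular set stays at rest. In section 5 we apply this twice: first with finitely many singular points, and then with a singular graph.

The argument of \cite{R} cuts off the defining equation, modifies the K\"ahler form, and computes the symplectic form along several families of local models, one for each degree of smoothness. It then appeals to the piecewise smooth extension theorems of \cite[section 6]{R2}, for which the areas of the pieces must be matched. None of these steps occurs here, and no result of \cite{R} or \cite{R2} is used. Beyond calculus we need only the basic properties of the toric moment map and the regularized distance function.

\medskip
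\noindent{\bf Note on the literature:} The closest work is \cite{R}. From it we take the plan of moving the curve with its angles fixed, creasing it along a ``$\Theta$'' shaped graph, and then extending the motion. (There the logarithms of the radii are interpolated, not the actions.) Amoebas were introduced in \cite{GKZ}. The reduction to pairs of pants goes back to Viro's patchworking; see \cite{M}. Lemma \ref{loc} is an instance of the familiar zero temperature limit of maximum entropy weights; compare \cite{AO}. For smooth isotopies, proposition \ref{ext} is well known \cite[proposition 0.3]{ST}, and the rescaling in its proof is borrowed from Whitney's extension method \cite[chapter VI]{St}. Among later works, Casta\~no-Bernard and Matessi \cite{CM} make the legs of the amoeba thin while its center stays fat. Ruddat and Zharkov \cite{RZ} move the pair of pants over the spine of its amoeba in all dimensions, by a PL isotopy with no symplectic condition. Evans and Mauri \cite{EM} obtain a ``Y'' shaped discriminant on an affine threefold from the Liouville flow. We know of no other proof of Ruan's theorem.

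\medskip
\noindent{\bf Notation:} Smooth means $C^\infty$. We fix a smooth even function $\chi:\mathbb R\to[0,1]$ that equals $1$ near $0$ and is supported in $(-1,1)$. The letter $c$ denotes positive constants.

\section{Newton polygon and amoeba}

Let $M$ be a lattice of rank 2 with dual $N$, and let $T=N_{\mathbb R}/2\pi N$. Let $\Delta\subset M_{\mathbb R}$ be a convex lattice polygon, $A=\Delta\cap M$, and $P$ the toric surface of $\Delta$, with toric boundary $\partial P$. On the open orbit we use the logarithmic coordinate $\zeta=\xi+i\theta$, with $\xi\in N_{\mathbb R}$ and $\theta\in T$.

Fix complex numbers $a_m$ of modulus one and real weights $w_m$, for $m\in A$. We assume that $w$ induces a triangulation $Z$ of $\Delta$ with vertices in $A$. That is, for each triangle $S$ of $Z$ there is an affine function $\ell_S$ with $w=\ell_S$ at the vertices of $S$ and $w>\ell_S$ at all other points of $A$. This holds for generic $w$. The triangles need not be unimodular. For $0<\delta<1$ put
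\[
z_m=a_m\delta^{w_m}e^{\langle m,\zeta\rangle},\qquad
\rho_m=\frac{|z_m|^2}{\sum_{m'}|z_{m'}|^2},\qquad F=\sum_m\rho_m\,m .
\]
Our curve is $C=\{\sum z_m=0\}\subset P$, and $\delta\to0$ is the {\bf large complex limit}. The map $F$ is the moment map of $\omega=i\partial\bar\partial\log\sum|z_m|^2$. It identifies $P/T$ with $\Delta$, and $\xi\mapsto F$ is a diffeomorphism onto $\inn\Delta$ \cite[section 4.2]{Fu}. So the $\rho_m$ are functions of $p=F$, the open orbit is $\inn\Delta\times T$, and there
\begin{equation}\label{aa}
\omega=\langle dp\wedge d\theta\rangle,\qquad
C=\Big\{\sum_m\sqrt{\rho_m(p)}\;a_me^{i\langle m,\theta\rangle}=0\Big\}.
\end{equation}

For a triangle $S$ of $Z$, write $v_0,v_1,v_2$ for its vertices and $\lambda_0,\lambda_1,\lambda_2$ for the barycentric coordinates. The functions $\mu=\min_j\lambda_j$ fit together to a continuous function on $\Delta$. Let $\Gamma_S$ consist of the three segments from the barycenter of $S$ to the midpoints of its sides, and let $\Gamma_Z=\bigcup_S\Gamma_S$. Following \cite{R}, we write $v(\Gamma_Z)$, $s(\Gamma_Z)$ and $e(\Gamma_Z)$ for the sets of barycenters, of midpoints of interior edges, and of midpoints of boundary edges.

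\subsection{Localization}

\begin{lm}\label{loc}
As $\delta\to0$, we have $\sqrt{\rho_{v_j}}\to\sqrt{\lambda_j}$, and $\sqrt{\rho_m}\to0$ for all other $m$. The convergence is uniform on $S$ and $C^\infty$ on compact subsets of $\inn S$.
\end{lm}
\begin{pf}
Subtracting $\ell_S$ from $w$ only translates $\xi$ and multiplies all $z_m$ by one constant. So assume $\ell_S=0$. At a given $p\in\inn S$ we have $\log\rho_m=2w_m\log\delta+L(m)$ with $L$ affine. Since $L(v_j)=\log\rho_{v_j}\le0$, also $L(p)\le0$. Multiplying by $\rho_m$ and summing gives
\[
2|\log\delta|\sum_m w_m\rho_m=L(p)-\sum_m\rho_m\log\rho_m\le\log|A| .
\]
Hence $\rho_m\to0$ uniformly on $S$ when $m$ is not a vertex of $S$. The relations $\sum\rho_m=1$ and $\sum\rho_mm=p$ then give $\rho_{v_j}\to\lambda_j$ uniformly.

As functions of $\xi$, the $\sqrt{\rho_m}$ visibly converge in $C^\infty$ on compact sets, and the limit of $F$ is a diffeomorphism $N_{\mathbb R}\to\inn S$. So the inverses $p\mapsto\xi$ converge in $C^\infty$ on compact subsets of $\inn S$, which gives the last claim.
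\end{pf}

Put $y_j=\sqrt{\lambda_j(p)}\,a_{v_j}e^{i\langle v_j,\theta\rangle}$. The map $[y_0:y_1:y_2]$ is a finite covering from $\inn S\times T$ to the open orbit of $\mathbb{CP}^2$, and it pulls the Fubini-Study form back to $\omega$. Let $C_S=\{y_0+y_1+y_2=0\}$ be the preimage of the line. It is cut out transversally. So by (\ref{aa}) and lemma \ref{loc}, {\em $C$ converges smoothly to $C_S$ over compact subsets of $\inn S$.}

Parametrize the line by $[2s:1-s:-1-s]$, and use on $S$ the affine coordinates $h=1-3\lambda_0$ and $\alpha=\lambda_2-\lambda_1$, centered at the barycenter. On $C_S$,
\begin{equation}\label{sph}
h=\frac{1-3|s|^2}{1+3|s|^2},\qquad \alpha=\frac{2\re s}{1+3|s|^2},\qquad
\omega=\frac{6\,d\re s\wedge d\im s}{(1+3|s|^2)^2}.
\end{equation}
Thus $h$ and $\sqrt3\alpha$ are two of the three coordinates of the point of the unit sphere with stereographic coordinate $\sqrt3s$. In other words, $p$ flattens the line onto the ellipse
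\[
E_S=\{h^2+3\alpha^2\le1\},
\]
and it is a local diffeomorphism over $\inn E_S$. The ellipse meets $\partial S$ only at the three midpoints, where it is tangent.

\begin{theorem}\label{amoeba}
As $\delta\to0$, the amoeba $F(C)$ converges to $\bigcup_SE_S$ in the Hausdorff metric. It contains any given compact subset of $\inn E_S$ when $\delta$ is small.
\end{theorem}
\begin{pf}
On $F(C)$ each $\sqrt{\rho_m}$ is at most the sum of the others. At a limit point in $S$ the three numbers $\sqrt{\lambda_j}$ therefore satisfy the triangle inequalities. So they are the moduli of three complex numbers with sum zero, and the point lies in $E_S$. The second claim, and with it the other inclusion, follows from the smooth convergence of $C$ to $C_S$.
\end{pf}

This is the limit found in theorems 3.1 and 3.2 of \cite{R}.

\subsection{The necks}

Let $e$ be an edge of $Z$, of lattice length $k$. Choose affine lattice coordinates in which $e$ joins $(0,0)$ to $(0,k)$, with $\Delta\subset\{p_1\ge0\}$ if $e\subset\partial\Delta$. Near the midpoint of $e$, the function $\mu$ is a positive multiple of $|p_1|$ on each side of $e$. For small $r>0$, let $I_e$ be the interval of values of $p_1$ for which $\mu\le r^3$ there, and define the {\bf box}
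\[
U_e=I_e\times[k/2-r,\,k/2+r].
\]
Define also the {\bf core} $Q_S=\{p\in S:\mu\ge r^3\}$. The boxes are pairwise disjoint, and so are the cores. The set $E_S\cap\{\mu\le r^3\}$ lies within $O(r^{3/2})$ of the midpoints. Hence by theorem \ref{amoeba}, {\em the boxes and the cores cover $F(C)$.} Here and below $r$ is small, $\delta$ is small depending on $r$, and the constants in $O(r^j)$ are independent of both.

If $e$ is interior, let $B_e$ be the annulus $I_e\times S^1$ with coordinates $(p_1,\theta_1)$. If $e\subset\partial\Delta$, let $B_e$ be the disc with coordinate $\sqrt{p_1}e^{i\theta_1}$, $p_1\in I_e$. In that case $A$ has a point with $m_1=1$, since every lattice polygon has a unimodular triangulation. So $p_1$ is $|e^{\zeta_1}|^2$ times a smooth positive function, and $(\sqrt{p_1}e^{i\theta_1},p_2,\theta_2)$ are smooth coordinates across $\partial P$, in which $\omega$ is standard. In both cases $F^{-1}(U_e)$ is the product of $B_e$ and an annulus with coordinates $(p_2,\theta_2)$.

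\begin{lm}\label{neck}
$C\cap F^{-1}(U_e)$ consists of $k$ {\bf sheets}, each the graph of a smooth map on $B_e$. On these sheets $\theta_2$ is within $O(r^{3/2})$ of $k$ constants spaced by $2\pi/k$, one for each sheet. On each sheet $dp_1\wedge d\theta_1$ is a positive area form, and
\begin{equation}\label{flat}
dp_1\wedge d\theta_2=O(r^{3/2})\,dp_1\wedge d\theta_1 .
\end{equation}
\end{lm}
\begin{pf}
Differentiating $F$ gives
\[
dp_1=\sum_{m,m'}\rho_m\rho_{m'}(m_1-m_1')\langle m-m',d\xi\rangle .
\]
Since $|j|\le j^2$ for integers $j$, it follows that on the open orbit
\begin{equation}\label{cov}
dp_1=V\,(d\xi_1+O(1)\,d\xi_2),\qquad V=\sum_{m,m'}\rho_m\rho_{m'}(m_1-m_1')^2>0 .
\end{equation}
Divide the equation of $C$ by $z_{(0,0)}$ and write it as $1+z+R=0$, where $z=z_{(0,k)}/z_{(0,0)}$ is a constant times $e^{k\zeta_2}$. By lemma \ref{loc}, over $U_e$ each monomial of $R$ is $O(r^{3/2})$, and
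\[
|z|^2=\frac{p_2}{k-p_2}+O(r^3).
\]
In particular $R$ and $\partial R/\partial\zeta_j$ are $O(r^{3/2})$.

Consider the annulus over one point of $B_e$. On it $d\zeta_1=O(1)\,d\xi_2$, by (\ref{cov}). (On $\partial P$ the terms involving $\zeta_1$ are simply absent.) So $|z|$ is strictly monotone in $p_2$, and $z$ is a $k$-fold covering of a round annulus containing the disc $|z+1|\le r/k$. On each of the $k$ lifts of this disc, $R$ and its derivative as a function of $z$ are $O(r^{3/2})$. Thus $z\mapsto-1-R$ is a contraction of the disc, and $1+z+R$ has exactly one zero in each lift. These zeros are nondegenerate, and there are no others because $|1+z|=|R|$ on $C$. The implicit function theorem gives the sheets, and $z=-1+O(r^{3/2})$ gives the claim about $\theta_2$.

On a sheet, $kz\,d\zeta_2+dR=0$, so $d\zeta_2=O(r^{3/2})\,d\zeta_1$. By (\ref{cov}), the forms $dp_1\wedge d\theta_1$ and $dp_1\wedge d\theta_2$ are then $1+O(r^{3/2})$ and $O(r^{3/2})$ times the positive form $V d\xi_1\wedge d\theta_1$. At a point of $\partial P$, (\ref{flat}) follows by continuity.
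\end{pf}

In particular $C$ is a smooth closed surface. It avoids the fixed points of $T$, the only possible singularities of $P$, and it meets $\partial P$ transversally in a finite set $\partial C$.

\section{The pair of pants and the ``Y'' shaped graph}

Fix a triangle $S$ with barycenter $b$, and put $u_j=(b-v_j)/2$. Then $u_0+u_1+u_2=0$, and the legs of $\Gamma_S$ are $[b,b+u_j]$. The segments $\Lambda_j=[b,v_j]$, whose union we call $\Lambda$, cut $S$ into the three sectors $S_j=\{\lambda_j=\mu\}$. On the sphere of (\ref{sph}) they correspond to three meridians, and $p|_{C_S}$ is transverse to each $\Lambda_j$.

For a map $G:S\to S$, the pullback of $\omega$ by $(p,\theta)\mapsto(G(p),\theta)$ is
\[
\Omega_G=\langle dG\wedge d\theta\rangle ,
\]
which depends linearly on $G$.

\subsection{The projection}

Round off the two corners of $\min(1,2-2|\tau|)$ to get a smooth even concave function $\kappa$ on $[-1,1]$, equal to $1$ near $0$ and to $2-2|\tau|$ near $\pm1$. On $S_0=\{|\alpha|\le h\}$ define
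\[
\Phi=b+g\,u_0,\qquad g=h\,\kappa(\tau),\qquad\tau=\alpha/h,
\]
and define $\Phi$ on the other sectors by permuting the indices. Then $\Phi$ is a Lipschitz retraction of $S$ onto $\Gamma_S$, smooth off $\Lambda$, with $\Phi^{-1}(b)=\Lambda$. Since $g\le h$, we have $\mu\circ\Phi\ge\mu$. Near the midpoint of a side, $\Phi$ is the projection parallel to that side.

\begin{lm}\label{pos}
On $C_S$, away from $p^{-1}(\Lambda)$, we have $\Omega_\Phi\ge\omega/16$.
\end{lm}
\begin{pf}
By symmetry we may work over $\inn S_0$, where $0<n:=|s|^2<1/3$. We have $\langle u_0,d\theta\rangle=d\im\varphi$, where
\[
\varphi=\frac16\log\frac{y_1y_2}{y_0^2}=\frac16\log\frac{1-s^{-2}}4,\qquad
\varphi'(s)=\frac{-1}{3s(1-s^2)} .
\]
Let a dot denote the derivative along the flow $\dot s=s(1-s^2)$, so that $\dot\varphi=-1/3$. Then
\[
\dot n=2n(1-\re s^2)\ge\tfrac43n,\qquad
\re\dot s=\big(1-(\re s)^2+3(\im s)^2\big)\re s .
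\]
Since $\tau=2\re s/(1-3n)$, we get $\dot\tau=\nu\tau$ with $\nu\ge3\dot n/(1-3n)$. By (\ref{sph}),
\[
-\dot h=\frac{6\dot n}{(1+3n)^2}\ge2n,\qquad h\nu\ge\frac{3\dot n}{1+3n}\ge2n .
\]
Both $\kappa$ and $-\tau\kappa'$ are nonnegative, and by concavity their sum is at least $\kappa(0)=1$. Hence $-\dot g=-\dot h\kappa-h\nu\tau\kappa'\ge2n$, and
\[
\frac{\Omega_\Phi}{d\re s\wedge d\im s}=-3\dot g\,|\varphi'|^2\ge\frac{2}{3|1-s^2|^2}\ge\frac38 .
\]
The corresponding ratio for $\omega$ is at most $6$.
\end{pf}

\subsection{The isotopy}

The segment from the identity to $\Phi$ moves the crease $p^{-1}(\Lambda)$. Section 4 requires singular points to stay at rest. We therefore stop on the way at a map that already collapses $\Lambda$ but has no crease.

For small $\eta>0$, in the wedge $|\alpha|\le-\eta h$ about $\Lambda_0$ the map $\Phi-b$ equals $4\alpha u_1$ for $\alpha\ge0$ and $-4\alpha u_2$ for $\alpha\le0$. That is,
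\[
\Phi=b+2\alpha(u_1-u_2)-2|\alpha|u_0 .
\]
Define
\[
\Psi=\Phi+2|\alpha|\,\chi(\tau/\eta)\,u_0
\]
in this wedge, symmetrically in the other two wedges, and $\Psi=\Phi$ elsewhere. Then $\Psi$ is smooth off $b$, and $\Psi(\Lambda)=b$. Both $\Phi-b$ and $\Psi-b$ are positively homogeneous of degree one in $p-b$.

\begin{lm}\label{mid}
For small $\eta$ we have $\mu\circ\Psi\ge\mu$, and $\Omega_\Psi\ge\omega/32$ on $C_S\setminus p^{-1}(\Lambda)$.
\end{lm}
\begin{pf}
It suffices to look at the wedge about $\Lambda_0$. There $|\Psi-b|=O(\eta)|p-b|$, while $1/3-\mu$ is comparable to the distance from $b$. This gives the first claim. Next,
\[
\Omega_\Psi-\Omega_\Phi=\big(O(1)\,d\alpha+O(\eta)\,dh\big)\wedge d\im\varphi .
\]
Along the curve $\alpha=0$ in $C_S$, the parameter $s$ is imaginary or infinite, so $\im\varphi$ is locally constant. Thus $d\alpha\wedge d\im\varphi$ vanishes at the points of this curve. The part of $C_S$ over the wedge is compact and shrinks into that curve as $\eta\to0$. So the difference tends to zero uniformly, and lemma \ref{pos} applies.
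\end{pf}

Fix such an $\eta$. Let $\Phi_t$ run linearly from the identity to $\Psi$ for $0\le t\le1$, and linearly from $\Psi$ to $\Phi$ for $1\le t\le2$. Put
\begin{equation}\label{iso}
\iota_t(p,\theta)=(\Phi_t(p),\theta).
\end{equation}
Since $\mu$ is concave on $S$, each $\Phi_t$ maps the core $Q_S$ into itself.

\begin{prop}\label{core}
For small $\delta$, the maps $\iota_t$ are bi-Lipschitz on $C\cap F^{-1}(Q_S)$, uniformly in $t$. They satisfy $\iota_t^*\omega\ge\omega/64$ there, away from $F^{-1}(\Lambda)$.
\end{prop}
\begin{pf}
On $C_S$ we have $\iota_t^*\omega=\Omega_{\Phi_t}\ge\omega/32$, by linearity and the two lemmas. On any symplectic surface, the ratio $\Omega_{\Phi_t}/\omega$ is a continuous function of the tangent plane and of the matrix $D\Phi_t$. This matrix depends only on the direction of $p-b$, and it does so uniformly continuously within each open sector. Suppose that $\delta\to0$ and that points $x_i\in C\setminus F^{-1}(\Lambda)$ tend to $x\in C_S$. Then there are points $x_i'\to x$ of $C_S$ with $D\Phi_t(p(x_i'))-D\Phi_t(p(x_i))\to0$ uniformly in $t$. Indeed, if $p(x)=b$ we can arrange $p(x_i')=p(x_i)$, and otherwise transversality lets us take $x_i'$ over the same open sector as $x_i$. The inequality on $C$ follows by compactness.

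Next we study the fibres of $\theta$ on $C_S$. If $y_0,y_1,y_2$ do not lie on one real line in $\mathbb C$, their arguments determine their moduli, through two independent linear equations and $\sum|y_j|^2=1$. Such a point is alone in its fibre, and $\theta$ is an immersion there. Otherwise, after permuting the indices, the fibre is the arc
\[
\sqrt{\lambda_0}=\sqrt{\lambda_1}+\sqrt{\lambda_2},
\]
and the kernel of $d\theta$ is its tangent line. This is the open arc of $\partial E_S$ that runs from $b+u_2$ to $b+u_1$ across $\Lambda_0$.

We claim that $\alpha\circ\Phi_t$ is smooth near this arc and has positive derivative along it. The arc meets only the wedge about $\Lambda_0$, and $d\alpha(u_0)=0$. So $\alpha\circ\Psi=\alpha\circ\Phi$ near the arc, and we need only treat $\alpha$ and $\alpha\circ\Phi$. Draw $S$ equilateral, so that the arc is a third of the inscribed circle. The claim for $\alpha$ is then clear. Near $\Lambda_0$ we have $\alpha\circ\Phi=2\alpha$. In $S_1$ we have $\alpha\circ\Phi=\frac12(1-3\lambda_1)\kappa(\tau_1)$, where $\tau_1$ is the analogue of $\tau$ for that sector. On the way to $b+u_1$, the factor $1-3\lambda_1$ has positive derivative and $|\tau_1|$ decreases. The sector $S_2$ is symmetric, and the claim follows.

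Consequently $\iota_t$ is injective on $C_S$. Moreover, near each point of $C_S$, one of the projections $\theta$ or $(\alpha\circ\Phi_t,\theta)$ of $\iota_t$ is a smooth map that immerses $C_S$. Such a map also immerses every $C^1$-close surface, with uniform bounds. So there are $c,c'>0$ such that, for all $t$ and all small $\delta$,
\[
\dist(\iota_tx,\iota_tx')\ge c\,\dist(x,x')
\]
whenever $x,x'\in C\cap F^{-1}(Q_S)$ and $\dist(x,x')\le c'$. For the remaining pairs this inequality holds with a smaller $c$, by injectivity on $C_S$ and compactness. The upper bound holds because $\Phi_t$ is Lipschitz.
\end{pf}

\section{Extension of symplectic isotopy}

Let $(X,\omega)$ be a symplectic manifold and $\Sigma$ a closed oriented surface, both with Riemannian metrics. Let $D\subset X$ and $K\subset\Sigma$ be nonempty closed sets, and let $d=\dist(\cdot,K)$. In this section a dot denotes $\partial/\partial t$, and $\nabla^j$ denotes space derivatives of order $j$ in fixed finite systems of charts.

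\begin{prop}\label{ext}
Let $\iota_t:\Sigma\to X$, $0\le t\le1$, be a continuous family of maps, independent of $t$ on $K$ and smooth in $(t,x)$ for $x\notin K$. Assume that, uniformly in $t$:
\begin{enumerate}
\item[(a)] $\iota_t$ is bi-Lipschitz, and $\dist(\iota_t(x),D)\ge c\,d(x)$;
\item[(b)] off $K$, $\iota_t^*\omega$ is at least $c$ times the area form;
\item[(c)] off $K$, $\nabla^j\iota_t=O(d^{1-j})$ for $j\ge1$, and $\nabla^j\dot\iota_t=O(d^{1-j})$ for $j\ge0$.
\end{enumerate}
Then there is a compactly supported, time dependent Lipschitz Hamiltonian vector field whose flow satisfies $H_t(\iota_0\Sigma)=\iota_t\Sigma$. Each $H_t$ is bi-Lipschitz, fixes $D\cup\iota_0K$ pointwise, and is a smooth symplectomorphism of $X\setminus\iota_0K$.
\end{prop}
\begin{pf}
Every nonempty closed set in Euclidean space has a regularized distance $\varrho$. This is a smooth function on the complement, comparable to the distance from the set, with $\nabla^j\varrho=O(\varrho^{1-j})$ for all $j$ \cite[chapter VI, theorem 2]{St}. Embedding $\Sigma$ in Euclidean space, we get such a function for $K$.

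For $x\notin K$ let $N_{t,x}$ be the $\omega$-orthogonal complement of $d\iota_t(T_x\Sigma)$. By (a) and (b), these two subspaces are uniformly transverse. For $\nu\in N_{t,x}$ put $\mathcal E_t(x,\nu)=\exp_{\iota_t(x)}\nu$. We claim that for a small constant $\sigma$, the map $\mathcal E_t$ embeds the tube $|\nu|<\sigma\varrho(x)$ in $X\setminus(D\cup\iota_0K)$.

Magnify the charts about $x$ and $\iota_t(x)$ by the factor $1/\varrho(x)$. By (c), on a ball of fixed size the rescaled $\iota_t$, $\dot\iota_t$, $\varrho$ and $\mathcal E_t$ have derivatives of every order bounded independently of $(t,x)$. The derivative of $\mathcal E_t$ at $(x,0)$ has uniformly bounded inverse. By the inverse function theorem there is a uniform $\sigma_1>0$ such that $\mathcal E_t$ embeds the set
\[
\{(x',\nu'):\ \dist(x,x')<\sigma_1\varrho(x),\ |\nu'|<\sigma_1\varrho(x)\},
\]
and the rescaled inverse has bounded derivatives. Suppose that two points $(x,\nu)$ and $(x',\nu')$ of the tube have the same image, with $\varrho(x')\le\varrho(x)$. Then (a) gives $\dist(x,x')=O(\sigma\varrho(x))$. For small $\sigma$ both points lie in the set above, so they coincide. By (a) again, for small $\sigma$ the distance from $\mathcal E_t(x,\nu)$ to $D\cup\iota_0K$ is at least $c\varrho(x)$. This proves the claim.

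Define
\[
f_t(\mathcal E_t(x,\nu))=\chi\Big(\frac{|\nu|}{\sigma\varrho(x)}\Big)\,\omega(\dot\iota_t(x),\nu)
\]
on the image of the tube, and $f_t=0$ elsewhere. This function is smooth in time and space off $\iota_0K$. The rescaled bounds say that $\nabla^jf_t=O(\varrho^{2-j})$. So the vector field $W_t$ with $\omega(W_t,\cdot)=df_t$ has bounded derivative off $\iota_0K$, and its size is $O(\dist(\cdot,\iota_0K))$. It is therefore Lipschitz on $X$, and it vanishes on $D\cup\iota_0K$. Its flow $H_t$ has the stated regularity and fixed points.

At $\iota_t(x)$, the forms $df_t$ and $\omega(\dot\iota_t,\cdot)$ agree on $N_{t,x}$. Hence $W_t-\dot\iota_t=d\iota_t(Y_t)$ for a smooth vector field $Y_t$ on $\Sigma\setminus K$. Since $Y_t=O(d)$, its trajectories cannot reach $K$ in finite time, so it generates diffeomorphisms $\psi_t$ of $\Sigma\setminus K$. The curves $\iota_t(\psi_t(x))$ are trajectories of $W_t$. Thus $H_t\circ\iota_0=\iota_t\circ\psi_t$ off $K$, and $H_t(\iota_0\Sigma)=\iota_t\Sigma$.
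\end{pf}

\section{From string diagram to Feynman diagram}

We now join the isotopies over the cores through the necks.

\begin{theorem}\label{main}
For every $\epsilon>0$ and all sufficiently small $\delta$, there is a bi-Lipschitz homeomorphism $H$ of $P$, generated by a time dependent Lipschitz Hamiltonian vector field, such that the Lagrangian fibration $\hat F=F\circ H$ has the following properties.
\begin{enumerate}
\item[(1)] $\Gamma=\hat F(C)$ is a finite graph within Hausdorff distance $\epsilon$ of $\Gamma_Z$. It equals $\Gamma_Z$ outside the $\epsilon$-neighborhood of $s(\Gamma_Z)\cup e(\Gamma_Z)$. It is homeomorphic to $\Gamma_Z$ if the boundary edges of $Z$ have lattice length one.
\item[(2)] Away from the finite graph $C\cap\hat F^{-1}(v(\Gamma_Z))$ and the finite set $\partial C$, the map $H$ is a smooth symplectomorphism of $\omega$. In particular $\hat F$ is smooth there.
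\item[(3)] $H$ is the identity on $\partial P$, so $\hat F=F$ on $\partial P$.
\end{enumerate}
\end{theorem}
\begin{pf}
Take $r$ so small that each box has diameter less than $\epsilon$, and that near $U_e\cap S$ both $\Phi$ and $\Psi$ are the projection parallel to $e$. In $U_e$, the set $\Gamma_Z$ is the graph $p_2=\gamma_e(p_1)$ of a piecewise linear function whose slopes do not depend on $r$. To each sheet over $U_e$ we assign a smooth function $\gamma$ on $I_e$ as follows.

If $e$ is interior, obtain $\gamma$ by rounding off the corner of $\gamma_e$, without increasing its Lipschitz constant or changing it near the ends of $I_e$. If $e\subset\partial\Delta$, write $I_e=[0,l]$. Fix a smooth function $\beta$ with $\beta(0)=1$, positive on $[0,l/2)$ and zero on $[l/2,l]$. For the sheet through $q\in\partial C$ put
\[
\gamma=\gamma_e+\sigma_q\beta,\qquad\sigma_q=p_2(q)-k/2 .
\]
By theorem \ref{amoeba}, $\sigma_q\to0$ as $\delta\to0$. So in both cases $\gamma'=O(1)$.

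Define $\iota_t:C\to P$, $0\le t\le2$, by (\ref{iso}) over the cores. On a sheet, for $t\le1$, let $\iota_t$ replace $p_2$ by $(1-t)p_2+t\gamma(p_1)$ and keep the other coordinates. For $t\ge1$ let $\iota_t=\iota_1$ there. The two definitions agree near the places where boxes meet cores. On a sheet, $\iota_t$ is smooth and fixes $\partial C$, and for $t\le1$
\[
\iota_t^*\omega=(1-t)\,\omega+t\,dp_1\wedge(d\theta_1+\gamma'd\theta_2)>0
\]
by (\ref{flat}), since $r$ is small. From now on $r$ and $\delta$ are fixed.

Each sheet remains a graph over $B_e$ inside $F^{-1}(U_e)$, and different sheets are kept apart by $\theta_2$. Points with $\mu<r^3$ keep their value of $\mu$, while points over $Q_S$ stay over $Q_S$. With proposition \ref{core}, this shows that $\iota_t$ is injective on $C$. Let $\Theta\subset C$ be the set of points lying over the sets $\Lambda$ of all the triangles. By transversality it is a finite graph, and it lies over the interiors of the cores. Off $\Theta$, the map $\iota_t$ is a smooth immersion, and near $\Theta$ proposition \ref{core} applies. By compactness the $\iota_t$ are uniformly bi-Lipschitz, and $\iota_t^*\omega\ge c\,\omega$ off $\Theta$.

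Let $X$ be $P$ without the fixed points of $T$, let $D=\partial P\cap X$, and let $\Sigma=C$. We apply proposition \ref{ext} twice, with
\[
\begin{array}{ll}
K=K_1=\partial C\cup\big(C\cap F^{-1}(v(\Gamma_Z))\big)&\mbox{for }0\le t\le1,\\[2pt]
K=K_2=\partial C\cup\Theta&\mbox{for }1\le t\le2 .
\end{array}
\]
In each case the family is at rest on $K$ and smooth off $K$, by the properties of $\Psi$ and $\Phi$. We have checked (b), which in the first case extends to $\Theta\setminus K_1$ by continuity. We have also checked the first half of (a). The second half holds because, near $\partial C$, the function $\sqrt{p_1}e^{i\theta_1}$ is a coordinate on $C$ and is preserved by $\iota_t$.

It remains to check (c). The velocity $\dot\iota_t$ is Lipschitz and vanishes on $K$, so it is $O(d)$. On the sheets all derivatives are bounded. Over a core, homogeneity shows that the $j$-th derivatives of $\Phi_t$ and $\dot\Phi_t$ in each sector are $O(|p-b|^{1-j})$ for $j\ge1$. Moreover $|p-b|\ge c\,d$ there, because $F|_C$ is a local diffeomorphism at the finitely many points over $b$, and these belong to $K$. This proves (c).

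Let $H'$ and $H''$ be the two resulting homeomorphisms, extended by the identity to $P$, and put $H=H''\circ H'$. Then $H(C)=\iota_2(C)$, and (3) holds. The map $H'$ fixes $K_1$, and $H''$ fixes $\iota_1(K_2)=\iota_2(K_2)\supset K_1$. So $H$ is a smooth symplectomorphism off $H^{-1}(\iota_2K_2)$. Since $\Phi^{-1}(b)=\Lambda$, we have $\iota_2(\Theta)=\iota_2(C)\cap F^{-1}(v(\Gamma_Z))$, and (2) follows.

Finally, $\Gamma=F(\iota_2C)$. The compact set $\Gamma_S\cap Q_S$ lies in $\inn E_S$, hence in $F(C)$ by theorem \ref{amoeba}, and $\Phi$ retracts $Q_S$ onto it. So $\Gamma$ is the union of the sets $\Gamma_S\cap Q_S$ and the graphs of the functions $\gamma$. An interior box contains one such arc. A boundary box contains at most $k$ distinct ones, which are disjoint for $p_1<l/2$ and coincide for $p_1\ge l/2$. This proves (1).
\end{pf}

The ends of $\Gamma$ can be put in standard position by a small motion along $\partial P$.

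\begin{theorem}\label{main2}
Theorem \ref{main} also holds with (1) and (3) replaced by the following.
\begin{enumerate}
\item[(1$'$)] $\hat F(C)$ is homeomorphic to $\Gamma_Z$, lies within Hausdorff distance $\epsilon$ of it, and equals it outside the $\epsilon$-neighborhood of $s(\Gamma_Z)$.
\item[(3$'$)] $H$ preserves each toric divisor. On $\partial P$ we have $|\hat F-F|<\epsilon$, and $H$ is the identity there except over the $\epsilon$-neighborhood of $e(\Gamma_Z)$.
\end{enumerate}
\end{theorem}
\begin{pf}
For the sheet through $q\in\partial C$, let $\vartheta_q$ be the constant near $\theta_2$ given by lemma \ref{neck}. Choose a smooth function $\phi_q(p_2,\theta_2)$ supported in the rectangle $|p_2-k/2|<r$, $|\theta_2-\vartheta_q|<1/k$, and equal to $\vartheta_q-\theta_2$ on the concentric rectangle of half the size. The Hamiltonian
\[
\sum_q\sigma_q\,\beta(p_1)\,\phi_q(p_2,\theta_2)
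\]
is smooth, and its terms have disjoint supports lying over the boundary boxes. Its flow preserves $p_1$ in each box. On the image under $\iota_2$ of the sheet through $q$, the flow also preserves $\theta_2$, and it changes $p_2$ at the rate $-\sigma_q\beta(p_1)$. At time one that sheet lies over the graph of $\gamma_e$. Now follow $H$ by this smooth symplectomorphism.
\end{pf}

\noindent{\bf Example:} Properties (1$'$) and (3) are stated together in theorem 5.3 of \cite{R}, but in general no map has both. Take a conic in $\mathbb{CP}^2$ with all $a_m=1$, whose weights along one side $[0,2]$ of $\Delta$ are $0,0,1$. It meets the corresponding coordinate line where $1+x+\delta x^2=0$. At the root $x=-1-\delta+O(\delta^2)$,
\[
F=\frac{x^2+2\delta^2x^4}{1+x^2+\delta^2x^4}=\frac12+\frac\delta2+O(\delta^2),
\]
whereas $\Gamma_Z$ meets this side only at $1/2$ and $3/2$. So if $\hat F=F$ on $\partial P$, then $\hat F(C)$ must leave $\Gamma_Z$ near this end. Theorems \ref{main} and \ref{main2} prove the statement with each of the two corrections that this suggests.

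\medskip
\noindent{\bf Example:} For the line in $\mathbb{CP}^2$ there is one triangle, no interior edge, and every $\sigma_q$ is zero. So $\hat F(C)$ is exactly the ``Y'' shaped graph, and $\hat F=F$ on the coordinate lines. The fibration is smooth outside three points and one ``$\Theta$'' shaped graph in $C$, as in theorem 4.3 of \cite{R}.

\end{document}
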